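\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[scale=0.75]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{(#2)}}
\allowdisplaybreaks

\begin{document}

\title[Optimal stability for the fractional Helmholtz equation]{Optimal stability for the fractional Helmholtz equation from multifrequency Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

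\begin{abstract}
We study the recovery of the coefficients of $(-\Delta)^s-\tau^{2s}r^{2s}+q$ from exterior Cauchy data at high frequencies. For every $s\in(0,1)$ we prove that a nontrapping refraction index $r$ and the potential $q$ are simultaneously determined with H\"older stability, with an exponent that tends to $1$ as the a priori smoothness grows. Conjugate points are allowed. For a fixed simple index we find the optimal estimate. If $s\ge\frac12$, the best H\"older exponent for potentials bounded in $H^k$, $k$ large, is $k/(k+2s-\frac12)$. If $s<\frac12$, the problem is Lipschitz stable in $L^2$, and potentials that differ only in a fixed compact subset of the domain have data at a uniformly positive distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, and let $0<s<1$. Our subject is the operator
\[
L=(-\Delta)^s-\tau^{2s}r(x)^{2s}+q(x),
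\]
with refraction index $r>0$, real potential $q$ and frequency $\tau\ge1$. We wish to recover its coefficients from the exterior Cauchy data of the solutions $u\in H^s(\R^n)$ of $Lu=0$ in $\Omega$. Covi, de Hoop and Salo \cite[Theorem 1.3]{CdHS} obtained a H\"older estimate for $q$ from the data at all large frequencies. They assume that $s\ge1/2$ and that $r$ is fixed and \emph{simple}: for the metric $g=r^2dx^2$, the domain $\overline\Omega$ is simply connected, has smooth strictly convex boundary and has no conjugate points. Their proof gives an exponent below $1/4$. We treat all $s$, replace simplicity by nontrapping, recover $r$ as well, and determine the best exponent in the simple case.

Put $h=1/\tau$ and $\|u\|_{H^t_h}=\|\langle hD\rangle^tu\|_{L^2}$. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and let $X=H^s_h(\R^n)/\widetilde H^s(\Omega)$. The Cauchy data of a solution are
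\[
\cC u=([u],\cT u)\in X\times X^*,\qquad \cT u=h^{2s}\big((-\Delta)^su+1_\Omega(q-\tau^{2s}r^{2s})u\big),
\]
and $\|u\|_\cC$ denotes their Hilbert norm. Given two media $(r_j,q_j)$ with solution spaces $S_j$, we measure the gap between their Cauchy data sets:
\[
d(\tau)=\max_{i\ne j}\ \sup_{u\in S_i,\ \|u\|_\cC=1}\ \inf_{v\in S_j}\|\cC u-\cC v\|\le1,\qquad \eps(T)=\sup_{\tau_0\le\tau\le T}d(\tau).
\]

In the three theorems below $\tau_0\ge1$ and $N>0$ are arbitrary, and $k\ge k_0(n,s)$ is a sufficiently large integer. The index $r_1$ is smooth, positive and constant outside a compact set, and
\[
\|q_1\|_{H^k},\ \|q_2\|_{H^k},\ \|r_1-r_2\|_{H^k}\le N,\qquad r_2\ge1/N,\qquad (r_1,q_1)=(r_2,q_2)\text{ outside }\Omega.
\]
Constants depend only on $n,s,\Omega,r_1,k,N,\tau_0$. We call $r$ \emph{nontrapping} in a compact set if that set contains no complete geodesic of $r^2dx^2$.

\begin{The}[Nontrapping media]\label{th:nontrap}
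Let $n\ge1$ and $0<s<1$, and let $r_1$ be nontrapping in $\overline\Omega$. Then for all $T\ge\tau_0$
\[
\|r_1-r_2\|_{L^2}+\|q_1-q_2\|_{L^2}\le C\big(T^{n/2+5}\eps(T)+T^{3-k}\big).
\]
In particular the left side is at most $C\eps(\infty)^\gamma$ with $\gamma=\frac{k-3}{k+2+n/2}$.
\end{The}

For a fixed simple index the answer changes at $s=1/2$.

\begin{The}[Case $1/2\le s<1$]\label{th:large}
Let $n\ge2$ and let $r_1=r_2$ be simple. Then for all $T\ge\tau_0$
\[
\|q_1-q_2\|_{L^2}\le C\big(T^{2s-1/2}\eps(T)+T^{-k}\big),
\]
and consequently
\[
\|q_1-q_2\|_{L^2}\le C\eps(\infty)^\gamma,\qquad\gamma=\frac{k}{k+2s-1/2}.
\]
For $r_1=r_2=1$ and $\Omega=B(0,10)$, the last estimate fails for every larger $\gamma$.
\end{The}

\begin{The}[Case $0<s<1/2$]\label{th:small}
Let $n\ge2$ and let $r_1=r_2$ be simple. Then
\[
\|q_1-q_2\|_{L^2}\le C\liminf_{\tau\to\infty}d(\tau).
\]
Moreover, for each compact $K\subset\Omega$ there is $c_K>0$ such that $\liminf_{\tau\to\infty}d(\tau)\ge c_K$ whenever $q_1-q_2$ is nonzero and supported in $K$.
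\end{The}

Some comments are in order.
\begin{itemize}
\item In the class of simple indices, Lipschitz stability in $L^2$ holds precisely when $s<1/2$. This is the range left open in \cite{CdHS}.
\item Theorem \ref{th:nontrap} makes no geometric assumption on $r_2$ and does not use the geodesic ray transform.
\item Two questions remain. We do not know whether a H\"older estimate in terms of $d$ holds for trapping indices, and we do not claim that the exponent in Theorem \ref{th:nontrap} is optimal for a given $k$. We have also not tried to minimize $k_0$.
\end{itemize}

The distance $\delta(\tau)$ of \cite{CdHS} differs from $d(\tau)$ in two ways. It uses the norms $\|[u]\|_{H^s}+\|\tau^{2s}\cT u\|_{H^{-s}}$, and it normalizes only the Dirichlet datum, by $\|[u]\|_{H^s}=1$. The first difference costs a power of $\tau$. In particular $d\le\tau^s\delta$, so Theorem \ref{th:nontrap} also gives a H\"older estimate in terms of $\delta$. The second difference is more serious.

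\begin{Pro}\label{pr:delta}
Let $0<s<1$, and let $r_j,q_j$ be bounded and continuous with $\inf r_j>0$. If $(r_1,q_1)\ne(r_2,q_2)$ in $\Omega$, then $\delta(\tau)=\infty$ for a sequence $\tau\to\infty$.
\end{Pro}

Thus an estimate by $\sup_{\tau\ge\tau_0}\delta(\tau)$ holds for all $s$ and all indices, but carries no quantitative information. This is why we normalize the whole Cauchy datum.

\subsection{Motivation}
The equation is proposed in \cite{CdHS} as a scalar model for nonlocal elasticity in geophysics. There the wave speed is itself unknown and caustics are to be expected, so simplicity is a real restriction.

Nonlocality gives a way around it. A source placed away from $\Omega$ acts on all of $\Omega$, and at high frequency it produces a solution that does not oscillate there. Pairing it with the eigenfunctions of the second medium, we read off the Fourier coefficients of the unknown, and the geometry of rays plays no further role. The optimal estimates require a second idea: a beam can be switched off within a few wavelengths of $\p\Omega$, which reduces the size of its Cauchy data by a factor $\tau^{-1/2}$.

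\subsection{Connection to the literature}
Uniqueness at a fixed frequency is due to Ghosh, Salo and Uhlmann \cite{GSU}. There the stability is logarithmic, and this cannot be improved \cite{RS20,RS18}. Uniqueness in high frequency scattering is studied in \cite{DGM}.

Besides \cite{CdHS}, the closest work is that of Qiu, Xu and Zhao \cite{QXZ}. For $n=3$, $r=1$ and all $s\in(0,1)$, they bound the $H^{-1/2}$ norm of a difference of $C^4$ potentials by a Lipschitz term in near field data plus a remainder that decays with the bandwidth. Their data differ from ours, and they need less smoothness. They do not consider variable or unknown indices, or the optimality of the estimate. Like them, we put the potential into a frequency dependent eikonal equation. For $s=1$, instability examples at high frequency appear in \cite{Is,KUW}, and Bao and Zhang \cite{BZ} proved a discreteness property for wave speeds that resembles Theorem \ref{th:small}.

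Several of our tools have well known origins. Reducing to an inverse source problem by means of a nonvanishing solution goes back to Bukhgeim and Klibanov \cite{BK}; see also \cite{SU}. Proposition \ref{pr:solv} is a variant of the solvability result in \cite[Section 3]{CdHS}, proved by the method of Burq \cite{Bu}. The use of crossing beams follows Beylkin \cite{Be}, and the rank one commutator in the Appendix is of the type studied by Kato \cite{Ka}.

\subsection{Organization of the article}
Section \ref{sec:approx} introduces two families of approximate solutions. Section \ref{sec:exact} corrects them to exact solutions and estimates their Cauchy data. The results stated above are proved in Section \ref{sec:inverse}. The Appendix contains a bilinear estimate needed for the optimality.

\section{Approximate solutions}\label{sec:approx}

We use the notation
\[
\lambda=\tau^{2s},\quad\sigma=h^{2s},\quad\rho=r^{2s},\quad\rho_\sigma=\rho-\sigma q,\quad H=(-\Delta)^s+q,\quad P=\sigma L=|hD|^{2s}-\rho_\sigma.
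\]
A subscript $1$ or $2$ refers to the medium, and $\dot q=q_1-q_2$, $\dot\rho=\rho_1-\rho_2$. By compactness, $r_1$ is nontrapping in $\overline U$ for some bounded open $U\supset\overline\Omega$. Fix a ball $B\supset\overline U$, a cutoff $\vartheta\in C_c^\infty(U)$ equal to $1$ near $\overline\Omega$, and $m=n+5$.

We use the semiclassical calculus of \cite{Zw}. Each argument involves a number of derivatives of the coefficients that depends only on $n$ and $s$, and $k_0$ is chosen large enough for all of them. We also use the following theorem \cite[Theorem 1.2]{GSU}.
\begin{itemize}
\item[(UC)] If $u\in H^t(\R^n)$ for some $t\in\R$, and both $u$ and $(-\Delta)^su$ vanish in a nonempty open set, then $u=0$.
\end{itemize}

\subsection{Non-oscillating solutions}
Let
\[
\cG=\{(-\Delta)^sf|_B:f\in C_c^\infty(\R^n\setminus\overline B)\}.
\]
This space is dense in $H^m(B)$. Indeed, an annihilating functional is some $u\in H^{-m}$ supported in $\overline B$ with $(-\Delta)^su=0$ outside $\overline B$, so (UC) applies. Taking $0\ne f\le0$ gives an element of $\cG$ that is positive on $\overline B$.

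Fix $\psi\in C_c^\infty(B)$ with $\psi=1$ on $U$. For $F=(-\Delta)^sf|_B\in\cG$ define
\begin{equation}\label{eq:aj}
a_0=\psi F/\rho,\qquad a_{j+1}=\psi Ha_j/\rho.
\end{equation}
The following sum telescopes:
\begin{equation}\label{eq:tele}
L\Big(\lambda f+\sum_{j=0}^J\lambda^{-j}a_j\Big)=\lambda^{-J}Ha_J\quad\text{in }U.
\end{equation}

\subsection{Beams along geodesics}
Let now $n\ge2$ and let $r$ be simple. Choose a slightly larger simple domain $\Omega'$ in which geodesics leaving $\overline\Omega$ do not return to it, and shrink $U$ so that $\overline U\subset\Omega'$. For small $\sigma$ the metric $r_\sigma^2dx^2$, where $r_\sigma=\rho_\sigma^{1/2s}$, is simple on $\overline{\Omega'}$. Let $\varphi_\sigma(x,y)$ be its distance function from $y\in\p\Omega'$. Let $(t,v)$ be its polar coordinates at $y$, with $v\in S^{n-1}$ the initial direction, and write $dx=\mathcal J_\sigma\,dt\,dv$.

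Put $c_0=\frac14\min r$. Fix an even $\beta\in C_c^\infty(\{|\xi|<3c_0\})$ equal to $1$ for $|\xi|\le2c_0$. Fix also a smooth function $\mathfrak m$ on $[0,\infty)$ with $\mathfrak m'>0$ and $\mathfrak m(t)=t^s$ for $t\ge c_0^2$. Then
\[
P^\sharp=\mathfrak m(-h^2\Delta)-\rho_\sigma
\]
is a pseudodifferential operator, and $P-P^\sharp$ is a bounded Fourier multiplier supported in $|hD|\le c_0$.

\begin{Pro}\label{pr:beam}
Let $b$ be a real smooth function with compact support in the inward directions at $y$, and fix $J$. There is a function
\[
u=e^{i\varphi_\sigma/h}\sum_{j=0}^Jh^ja_j(x,y,\sigma),\qquad a_0=\psi'(x)\,b(v)(2s\rho_\sigma\mathcal J_\sigma)^{-1/2},
\]
such that $\|Pu\|_{H^m_h(U)}+\|\beta(hD)u\|_{L^2}\le C_bh^J$. Here $\psi'\in C_c^\infty(\Omega')$ is a fixed cutoff equal to $1$ near $\overline U$. The $a_j$ vanish unless $x\in\operatorname{supp}\psi'$ and $v\in\operatorname{supp}b$, and they have bounded derivatives in $(x,y,\sigma)$ up to any order fixed in advance.
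\end{Pro}

\begin{proof}
Treat $\sigma$ as a parameter. We have $|\nabla\varphi_\sigma|=r_\sigma$, and
\[
Y_\sigma:=2s|\nabla\varphi_\sigma|^{2s-2}\nabla\varphi_\sigma=2s\rho_\sigma\p_t.
\]
Stationary phase gives, for $a$ compactly supported in $\Omega'$,
\[
e^{-i\varphi_\sigma/h}P^\sharp(e^{i\varphi_\sigma/h}a)=-ih\big(Y_\sigma\cdot\nabla a+\tfrac12(\operatorname{div}Y_\sigma)a\big)+\sum_{j=2}^Jh^jL_ja+O(h^{J+1}),
\]
where the $L_j$ are differential operators. The first transport equation is $\operatorname{div}(a_0^2Y_\sigma)=0$, which $a_0$ satisfies near $\overline U$. We solve the others by integrating in $t$ from a small positive value, and multiply the results by $\psi'$. Since $r_\sigma>\frac72c_0$, nonstationary phase gives $\beta(hD)u=O(h^J)$. The same bound follows for $(P-P^\sharp)u$.
\end{proof}

\section{Exact solutions and the size of their Cauchy data}\label{sec:exact}

\begin{Pro}\label{pr:solv}
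Let $r=r_1$ and $\|q\|_{H^k}\le N$. For small $h$ there is a linear map $f\mapsto w$ on $H^m(\R^n)$ such that $Pw=f$ in $U$ and $\|w\|_{H^m_h}\le Ch^{-1}\|f\|_{H^m_h}$.
\end{Pro}

\begin{proof}
By Hilbert space duality it suffices to show that $\|v\|_{H^{-m}_h}\le Ch^{-1}\|Pv\|_{H^{-m}_h}$ for $v\in C_c^\infty(U)$. If this fails, there are $h\to0$, potentials $q_h$ and functions $v_h$ with $\|v_h\|_{H^{-m}_h}=1$ and $\|Pv_h\|_{H^{-m}_h}=o(h)$. By the equation, $\langle hD\rangle^{-m}v_h$ is bounded in $H^{2s}_h$. By pseudolocality it tends to zero in $L^2$ outside any neighbourhood of $\overline U$. Hence a subsequence of $v_h$ has a nonzero semiclassical measure $\mu$, supported over $\overline U$.

Let $p=|\xi|^{2s}-\rho$. Approximating $|\xi|^{2s}$ locally uniformly by smooth symbols gives $p\mu=0$. For real $a\in C_c^\infty(\{\xi\ne0\})$ put $A=\zeta(hD)\operatorname{Op}^w_h(a)\zeta(hD)$, where $\zeta\in C_c^\infty(\R^n\setminus0)$ is real and equals $1$ near $\operatorname{supp}a$. The commutator $[P,A]$ involves only smooth symbols, and $h^{-1}[\sigma q_h,A]=O(\sigma)$. Since $([P,A]v_h,v_h)=o(h)$, we get $\int\{p,a\}\,d\mu=0$. Thus $\operatorname{supp}\mu$ is invariant under the Hamilton flow in $p^{-1}(0)$. The orbits project to reparametrized geodesics, which contradicts nontrapping.
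\end{proof}

For an arbitrary medium, let $\lambda_l$ and $\phi_l\in\widetilde H^s(B)$ be the eigenvalues and real eigenfunctions of $H\phi=\lambda\rho\phi$ in $B$, orthonormal in $L^2(B,\rho\,dx)$. We have
\begin{equation}\label{eq:weyl}
\#\{l:\lambda_l\le T^{2s}\}\le CT^n,\qquad T\ge1.
\end{equation}
Indeed, $\sum_l|\hat\phi_l(\xi)|^2\le C$ by Bessel's inequality, and each eigenfunction counted has half of its mass in $|\xi|\le CT$.

\begin{Pro}\label{pr:nonosc}
There is $J=J(n,s)$ with the following property. Let $F\in\cG$ and define $a_j$ by \eqref{eq:aj}. For medium $1$ and every large $\tau$, there is a solution of $Lu=0$ in $\Omega$ with
\[
\|u\|_\cC\le C_F\lambda,\qquad\Big\|\vartheta\Big(u-\sum_{j=0}^J\lambda^{-j}a_j\Big)\Big\|_{H^m}\le C_F\tau^{-n}.
\]
For medium $2$ the same holds for at least one $\tau$ in each interval $[T,2T]$, $T\ge1$.
\end{Pro}

\begin{proof}
Since $\|u\|_\cC\le C\|u\|_{H^s_h}$, it is enough by \eqref{eq:tele} to solve $Lw=f$ in $U$ with
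\[
\|w\|_{H^s}+\|\vartheta w\|_{H^m}\le C\tau^{n+m+2}\|f\|_{H^m}
\]
and to take $2sJ\ge2n+m+2$. For medium $1$ this follows from Proposition \ref{pr:solv}.

For medium $2$, \eqref{eq:weyl} provides $\tau\in[T,2T]$ with $|\lambda-\lambda_l|\ge c\tau^{-n}$ for all $l$. The Dirichlet problem in $B$ then has a solution with $\|w\|_{L^2}\le C\tau^n\|f\|_{L^2}$ and $\|w\|_{H^s}\le C\tau^{n+s}\|f\|_{L^2}$. Each application of interior regularity for $(-\Delta)^s$ gains $2s$ derivatives at the cost of a factor $\lambda$. This gives the bound for $\vartheta w$.
\end{proof}

We turn to beams, so $r$ is now simple. Let $\sd$ be the signed Euclidean distance to $\p\Omega$, negative in $\Omega$. Fix a smooth $\chi_0$ with $\chi_0=1$ on $(-\infty,1]$ and $\chi_0=0$ on $[2,\infty)$. Let $m'=m'(n)$ be a large integer. For $u\in H^{m'}$ supported in $\Omega'$ set
\[
\cQ(u)=\sup_{t\ge h}t^{-1/2}\sum_{|\alpha|\le m'}\|(hD)^\alpha u\|_{L^2(|\sd|<t)}+h^{-3}\big(\|Pu\|_{H^m_h(U)}+\|\beta(hD)u\|_{L^2}\big).
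\]

\begin{Pro}\label{pr:cut}
For small $h$ and $1\le M\le h^{-1/2}$ there is a linear map $u\mapsto\tilde u$ such that $P\tilde u=0$ in $\Omega$ and
\[
\|\tilde u\|_\cC\le C(Mh)^{1/2}\cQ(u),\qquad\|\tilde u-u\|_{H^m_h(\Omega)}\le CM^{-3/2}h^{1/2}\cQ(u).
\]
\end{Pro}

Multiplying $u$ by a cutoff would create a nonlocal error in $\Omega$ that is too large. We therefore cut off after passing to a differential operator.

\begin{proof}
Let $\cQ(u)=1$, $\ell=Mh$, $\kappa=M^{-3/2}h^{1/2}$ and $\chi=\chi_0(\sd/\ell)$. Note that $h^3\le h\kappa$. Error terms are measured in $H^m_h(\R^n)$.

\step{1}{Factorization} The symbol $(|\xi|^2-r_\sigma^2)/(\mathfrak m(|\xi|^2)-\rho_\sigma)$ is smooth, positive and elliptic of order $2-2s$. Its quantization $E$ satisfies
\[
P^\sharp E=Q+hR,\qquad Q=-h^2\Delta-r_\sigma^2,
\]
with $R$ of order $1$. Apply a parametrix of $E$ to $u$, obtaining $z$ with $Ez=u+O(h^3)$ in $H^{m+2}_h$. Put
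\[
u^\flat=E(\chi z).
\]

\step{2}{Commutators with $\chi$} Let $G$ be pseudodifferential of order at most $2$, and let $G'$ quantize the $\xi$-gradient of its symbol. We claim that
\begin{equation}\label{eq:comm}
G(\chi z)=\chi Gz-ih\nabla\chi\cdot G'z+O(\kappa),\qquad h\nabla\chi\cdot G'z=O(h^{1/2}).
\end{equation}
Let $\omega=\langle\sd/\ell\rangle^{-1}$. A dyadic decomposition gives $\|\omega(hD)^\alpha u\|_{L^2}\le C\ell^{1/2}$ for $|\alpha|\le m'$. Any of our operators can be written as $G_0(1-h^2\Delta)^j$, where the kernel of $G_0$ and as many of its derivatives $(h\p_x)^\alpha$ as we need are $O(h^{-n}\langle(x-y)/h\rangle^{-n-4})$. Also $\omega(x)\le C\langle(x-y)/h\rangle\omega(y)$. By Schur's test, the weighted bound therefore holds for $z$ and $G'z$, with a fixed loss of derivatives. As $|h\nabla\chi|\le CM^{-1}\omega$, this proves the second claim.

The remainder in the first claim is the operator with kernel
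\[
G(x,y)\{\chi(y)-\chi(x)-\nabla\chi(x)\cdot(y-x)\}
\]
applied to $z$. The bracket vanishes unless the segment $[x,y]$ meets $\operatorname{supp}\nabla\chi$. Hence it is $O(M^{-2}\langle(x-y)/h\rangle^3\omega(y))$, together with its derivatives $(h\p)^\alpha$. Integration by parts in $y$ and Schur's test bound the remainder by $CM^{-2}\ell^{1/2}=C\kappa$.

\step{3}{The equation for $u^\flat$} Taking $G=E$ in \eqref{eq:comm} gives
\begin{equation}\label{eq:flat}
u^\flat=\chi u+O(h^{1/2}),\qquad\|u^\flat-u\|_{H^m_h(\Omega)}\le C\kappa.
\end{equation}
Let $\beta_0\in C_c^\infty(\{|\xi|<2c_0\})$ be even and equal to $1$ for $|\xi|\le c_0$. For $G=\beta_0(hD)E$ both $Gz$ and $G'z$ are $O(h^3)$, because $\beta(hD)u=O(h^3)$. Hence
\begin{equation}\label{eq:low}
\beta_0(hD)u^\flat=O(\kappa).
\end{equation}
Finally, taking $G=R$,
\[
P^\sharp u^\flat=\chi P^\sharp Ez+\big([Q,\chi]z-ih^2\nabla\chi\cdot R'z\big)+O(h\kappa),
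\]
and $\chi P^\sharp Ez=O(h^3)$. With $f_2=(P-P^\sharp)u^\flat$ we conclude that
\begin{equation}\label{eq:f}
Pu^\flat=f_0+f_1+f_2,\qquad f_0=O(h^{1/2}),\quad f_1=O(h\kappa),\quad f_2=O(\kappa).
\end{equation}
Here $f_0$ vanishes in $\Omega$, and $f_2$ has frequencies $|hD|\le c_0$.

\step{4}{Correction} The bounded operator $P^\flat=\min(|hD|,3c_0)^{2s}-\rho_\sigma$ is uniformly negative on $L^2$. So $w_0=(P^\flat)^{-1}f_2$ has $L^2$ norm $O(\kappa)$, and
\[
P\beta(hD)w_0=P^\flat\beta(hD)w_0=f_2-[\rho_\sigma,\beta(hD)]w_0=f_2+O(h\kappa).
\]
Proposition \ref{pr:solv} removes the errors of size $h\kappa$. We obtain
\begin{equation}\label{eq:w}
w=O(\kappa)\quad\text{with}\quad Pw=-f_1-f_2\text{ in }\Omega,
\end{equation}
and we set $\tilde u=u^\flat+w$. The second estimate of the statement follows from \eqref{eq:flat}. Subtracting $\chi_0(3+\sd/\ell)u\in\widetilde H^s(\Omega)$ from $\tilde u$ shows that $\|[\tilde u]\|_X\le C\ell^{1/2}$. The function $\cT\tilde u=P\tilde u+1_{\Omega^c}\rho_\sigma\tilde u$ has $L^2$ norm at most $C\ell^{1/2}$, by \eqref{eq:flat}, \eqref{eq:f} and \eqref{eq:w}.
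\end{proof}

\section{Stability in the inverse problem}\label{sec:inverse}

\subsection{The distance between the data}
We begin with an exact form of the Alessandrini inequality.

\begin{Lem}\label{le:gap}
The spaces $\cC S_j$ are closed, and $d(\tau)$ is the smallest constant such that
\begin{equation}\label{eq:ales}
\Big|\int_\Omega(\dot q-\lambda\dot\rho)u_1u_2\,dx\Big|\le\lambda\,d(\tau)\|u_1\|_\cC\|u_2\|_\cC\qquad\text{for all }u_j\in S_j.
\end{equation}
\end{Lem}

\begin{proof}
The bilinear form $\varpi((f,g),(f',g'))=\langle g,f'\rangle-\langle g',f\rangle$ identifies $X\times X^*$ isometrically with its dual. The integral in \eqref{eq:ales} equals $\lambda\varpi(\cC u_1,\cC u_2)$. In the same way, $\varpi$ vanishes on $\cC S_j\times\cC S_j$.

Conversely, suppose that $(f,g)$ is $\varpi$-orthogonal to $\cC S_j$, and let $Z=S_j\cap\widetilde H^s(\Omega)$. By the Fredholm alternative, $Z$ is finite dimensional and $\{[u]:u\in S_j\}$ is the annihilator of $\cT Z$. Orthogonality to $\cC Z$ therefore gives $f=[u]$ for some $u\in S_j$. Then $g-\cT u$ annihilates all $[v]$ with $v\in S_j$, so it lies in $\cT Z$. Hence $(f,g)\in\cC S_j$.

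Thus $\cC S_j$ is its own $\varpi$-annihilator. It is closed, and the distance from $c$ to $\cC S_j$ is the norm of $\varpi(c,\cdot)$ on $\cC S_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:delta}]
Let $\lambda=\tau^{2s}$ be a Dirichlet eigenvalue of medium $1$ in $\Omega$, with eigenfunction $\phi$. These eigenvalues tend to infinity, and $V=\dot q-\lambda\dot\rho$ vanishes identically in $\Omega$ for at most one of them. Assume that $V\not\equiv0$ and $\delta(\tau)<\infty$.

Take $u\in S_1$ with $\|[u]\|_{H^s}=1$. For every $t$, the function $u+t\phi$ has the same Dirichlet datum, so its Cauchy data stay within a bounded distance of $\cC S_2$. Letting $t\to\infty$ gives $\cC\phi=\cC v$ for some $v\in S_2$. By (UC) in the exterior, $v=\phi$. Hence $V\phi=0$ in $\Omega$. In the open set $\{V\ne0\}\cap\Omega$ we then have $\phi=0$ and, by the equation, $(-\Delta)^s\phi=0$. So $\phi=0$ by (UC), a contradiction.
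\end{proof}

The next lemma will absorb compact errors. Put
\[
\cW_j=\|\dot\rho\|_{H^{-j}}+\|\dot q\|_{H^{-j}}.
\]

\begin{Lem}\label{le:low}
Let $r_1$ be nontrapping in $\overline\Omega$. For each $\eta>0$ there are $C_\eta,T_\eta$ such that $\cW_2\le\eta\cW_1+C_\eta\eps(T_\eta)$.
\end{Lem}

\begin{proof}
Fix $F_2\in\cG$ positive on $\overline B$. For $\|f\|_{H^2}\le1$, the functions $f\rho_1\rho_2/F_2$ lie in a fixed compact subset of $H^1(B)$. Hence there is a finite subset of $\cG$, depending on $\eta$, which for each such $f$ contains an $F_1$ with $\|f-F_1F_2/(\rho_1\rho_2)\|_{H^1(B)}\le\eta$.

For $T$ large in terms of $\eta$, Proposition \ref{pr:nonosc} gives $\tau\in[T,2T]$ and $u_j\in S_j$ such that $g=\vartheta^2u_1u_2$ satisfies
\[
\|\vartheta^2f-g\|_{H^1}\le C\eta,\qquad\|g\|_{H^2}\le C_\eta,\qquad\Big|\int(\dot q-\lambda\dot\rho)g\Big|\le C_\eta\lambda^3\eps(2T).
\]
The last bound is \eqref{eq:ales}. Taking the supremum over $f$, we find
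\begin{align*}
\|\dot\rho\|_{H^{-2}}&\le(C\eta+C_\eta T^{-2s})\cW_1+C_\eta T^{4s}\eps(2T),\\
\|\dot q\|_{H^{-2}}&\le C\eta\cW_1+C_\eta T^{2s}\|\dot\rho\|_{H^{-2}}+C_\eta T^{6s}\eps(2T).
\end{align*}
The first line with $T$ large proves the claim for $\dot\rho$. Now fix $\eta$ and $T$ in the second line, and insert the claim for $\dot\rho$ with a much smaller $\eta$.
\end{proof}

\subsection{Nontrapping media}

\begin{proof}[Proof of Theorem \ref{th:nontrap}]
For $T$ in a bounded range the estimate follows from the a priori bounds, so we may assume that $T$ is large.

\step{1}{An elliptic system} Put $\alpha=\dot\rho/\rho_2$ and define
\[
\cD(a)=\dot qa-H_2(\alpha a)=a\cD(1)-[(-\Delta)^s,a]\alpha,\qquad\cE_t=\|\cD(1)\|_{H^t}+\|\alpha\|_{H^{t+2s-1}}.
\]
Since $\dot q=\cD(1)+H_2\alpha$, we have
\begin{equation}\label{eq:norms}
\cE_{-4}\le C\cW_2,\qquad\cW_1\le C\cE_0,\qquad\cW_0\le C\cE_1,\qquad\cE_{k-2}\le C.
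\end{equation}
Note that $\cD(a)=\cD(\vartheta a)$. The inequality $\big||\xi|^{2s}-|\xi'|^{2s}\big|\le C\langle\xi-\xi'\rangle^2\langle\xi'\rangle^{2s-1}$ gives
\begin{equation}\label{eq:Dbound}
\|\cD(a)\|_{H^t}\le C\|\vartheta a\|_{H^m}\cE_t,\qquad|t|\le1.
\end{equation}

The difference $x_j\cD(1)-\cD(x_j)$ is the multiplier $-2is\xi_j|\xi|^{2s-2}$ applied to $\alpha$. These $n$ multipliers form an elliptic system of order $2s-1$. Moreover, $\alpha$ is supported in $\overline\Omega$ and $\|\cD(1)\|_{L^2(B^c)}\le C\cW_2$. The local elliptic estimate therefore gives
\[
\cE_0\le C\|\cD(1)\|_{L^2(B)}+C\sum_{j=1}^n\|\cD(x_j)\|_{L^2(B)}+C\cW_2.
\]
By the density of $\cG$ and \eqref{eq:Dbound}, we may replace $1,x_1,\dots,x_n$ by close approximations of the form $F/\rho_1$ and absorb the error. So there are fixed $F_0,\dots,F_n\in\cG$ with
\begin{equation}\label{eq:ell}
\cE_0\le C\sum_{j=0}^n\|\cD(F_j/\rho_1)\|_{L^2(B)}+C\cW_2.
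\end{equation}

\step{2}{Eigenfunction expansion} Let $\lambda_l,\phi_l$ be the eigenpairs of medium $2$ in $B$. The definition of $\cD$ is made so that
\[
c_l(a):=\int_B\cD(a)\phi_l\,dx=\int_\Omega(\dot q-\lambda_l\dot\rho)a\phi_l\,dx.
\]
By Parseval's identity, $\sum_l|c_l(a)|^2$ is comparable to $\|\cD(a)\|^2_{L^2(B)}$. Let $F$ be one of $F_0,\dots,F_n$, and let $a_j$ be given by \eqref{eq:aj} for medium $1$. We estimate $c_l(a_0)$ in three ranges, separated by a large constant $T_1\ge\tau_0$ and by $T\ge T_1$.

For $\lambda_l\le T_1^{2s}$ there are boundedly many $\phi_l$, and they are bounded in $H^s$. By \eqref{eq:Dbound}, the $\ell^2$ norm of these coefficients is at most $C_{T_1}\cE_{-s}$.

For $\lambda_l>T^{2s}$ we interpolate between $L^2(B)$ and the form domain $\widetilde H^s(B)$. Since $1_B$ is a multiplier on $H^{s/2}$, this gives
\[
\sum_l\langle\lambda_l\rangle^{1/2}|c_l(a_0)|^2\le C\|\cD(a_0)\|_{H^{s/2}}^2.
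\]
So the $\ell^2$ norm of these coefficients is at most $CT^{-s/2}\cE_{s/2}$.

In the remaining range write $\lambda_l=\tau_l^{2s}$. At the frequency $\tau_l$ we have $\phi_l\in S_2$ and $\|\phi_l\|_\cC\le C$. Let $u_l\in S_1$ be the solution given by Proposition \ref{pr:nonosc} at this frequency. By \eqref{eq:ales}, $|c_l(u_l)|\le C\lambda_l^2\eps(T)$. Hence, by \eqref{eq:Dbound},
\[
|c_l(a_0)|\le C\lambda_l^2\eps(T)+T_1^{-2s}\sum_{j=1}^J|c_l(a_j)|+C\tau_l^{-n}\cE_0.
\]
We sum the squares, using \eqref{eq:weyl} for the outer terms and Parseval's identity for the middle one. The $\ell^2$ norm in this range is at most
\[
CT^{n/2+4s}\eps(T)+C(T_1^{-2s}+T_1^{-n/2})\cE_0.
\]

\step{3}{Final estimates} Insert these bounds in \eqref{eq:ell} and fix $T_1$ so large that the multiple of $\cE_0$ can be absorbed. Then
\[
\cE_0\le C\big(T^{n/2+4}\eps(T)+T^{-s/2}\cE_{s/2}+\cE_{-s}+\cW_2\big).
\]
By interpolation,
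\[
T^{-s/2}\cE_{s/2}\le\eta\cE_0+C_\eta T^{2-k}\cE_{k-2},\qquad\cE_{-s}\le\eta\cE_0+C_\eta\cE_{-4}.
\]
Together with \eqref{eq:norms} and Lemma \ref{le:low}, this yields $\cE_0\le C(T^{n/2+4}\eps(T)+T^{2-k})$ for large $T$. The theorem follows from
\[
\cW_0\le C\cE_1\le C(T\cE_0+T^{3-k}\cE_{k-2})
\]
and $|r_1-r_2|\le C|\dot\rho|$. The H\"older estimate is obtained by optimizing in $T$.
\end{proof}

\subsection{Simple media with $s\ge1/2$}
We use H\"ormander's theorem \cite{Ho73} in the following form. An integral operator with kernel $e^{i\varphi(x,y)/h}a(x,y)$, where $\varphi$ is real, $a$ is compactly supported and $\p_x\p_y\varphi$ has rank at least $n-1$, has $L^2$ norm $O(h^{(n-1)/2})$.

\begin{proof}[Proof of the estimates in Theorem \ref{th:large}]
Again we may assume that $T$ is large.

\step{1}{Crossing beams} Fix $(x_0,\zeta_0)\in\overline\Omega\times S^{n-1}$. Choose linearly independent $\xi_1,\xi_2$ of length $r(x_0)$ with $\xi_1+\xi_2\in\R_+\zeta_0$. If $x_0\in\p\Omega$, choose them not tangent to $\p\Omega$. The geodesics through $(x_0,\xi_j)$ cross $\p\Omega$ transversally, and they meet each other only at $x_0$. Let $Y_j\subset\p\Omega'$ be small neighbourhoods of their starting points. For $y\in Y_j$, let $u_j(x,y)$ be a narrow beam for $q_j$ along the $j$th geodesic, given by Proposition \ref{pr:beam} with $J\ge n+3$.

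Since $\sigma\le h$, the function $(\varphi_\sigma-\varphi_0)/h$ is bounded with its derivatives in $(x,y)$ and with respect to $\tau\p_\tau$. Thus
\[
u_j=e^{i\tau\varphi_0(x,y)}A_j(x,y,\tau),
\]
where $A_j$ is a symbol of order $0$ for $\tau\ge\tau_*$. The product $A_1A_2$ is supported in a small neighbourhood of $x_0$ and is bounded away from zero near $x_0$. Define
\[
\cF(\tau,y_1,y_2)=\int\dot q(x)\,u_1(x,y_1)u_2(x,y_2)\,dx.
\]

\step{2}{Bounding $\cF$ by the data} Clearly $\cQ(u_j(\cdot,y))\le C$. By simplicity, $\p_x\p_y\varphi_0$ has rank $n-1$, also when $x$ is restricted to a hypersurface transversal to the beam. We apply H\"ormander's theorem in $\Omega'$ and on each surface $\{\sd=t\}$ with $|t|$ small. This gives
\[
\cQ\Big(\int c(y)u_j(\cdot,y)\,dy\Big)\le Ch^{(n-1)/2}\|c\|_{L^2(Y_j)}.
\]
Let $\tilde u_j$ be as in Proposition \ref{pr:cut}, and put $e_j=\tilde u_j-u_j$ in $\Omega$. By linearity,
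\begin{equation}\label{eq:super}
\Big\|\int c\,\tilde u_j\,dy\Big\|_\cC\le CM^{1/2}h^{n/2}\|c\|_{L^2},\qquad\Big\|\int c\,e_j\,dy\Big\|_{H^m_h(\Omega)}\le CM^{-3/2}h^{n/2}\|c\|_{L^2}.
\end{equation}
The Sobolev inequality $\|f\|_{L^\infty(\Omega)}\le Ch^{-n/2}\|f\|_{H^m_h(\Omega)}$ and duality give $\int|e_j(x,y)|^2dy\le C$ for $x\in\Omega$. Hence $\int\|\dot q\,\tilde u_2(\cdot,y)\|_{L^2}^2\,dy\le C\|\dot q\|_{L^2}^2$, and the same bound holds for $u_1$. Write
\[
\cF=\int\dot q\,\tilde u_1\tilde u_2-\int\dot q\,e_1\tilde u_2-\int\dot q\,u_1e_2.
\]
For fixed $y_1$, the first term has $L^2(Y_2)$ norm at most $Ch^{-2s}d(\tau)(Mh)^{1/2}M^{1/2}h^{n/2}$, by \eqref{eq:ales} and \eqref{eq:super}. In the other two terms we use the second bound of \eqref{eq:super}, by duality in the variable $y_j$ of $e_j$. The result is
\[
\tau^{n-1}\|\cF(\tau)\|^2_{L^2(Y_1\times Y_2)}\le CM^2\tau^{4s-2}d(\tau)^2+CM^{-3}\tau^{-1}\|\dot q\|_{L^2}^2.
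\]
Choose $M=\min(M_0(T/\tau)^{1/4},\tau^{1/2})$ with $M_0\ge1$. For $T_1$ large and $T\ge T_1$ we obtain
\begin{equation}\label{eq:mid}
\int_{T_1}^T\tau^{n-1}\|\cF\|^2d\tau\le CM_0^2T^{4s-1}\eps(T)^2+C(M_0^{-3}+T_1^{-3/2})\|\dot q\|_{L^2}^2.
\end{equation}

\step{3}{Inversion} Fix $y_1$, use coordinates on $Y_2$, and put $\theta=\tau(1,y_2)\in\R^n$, so that $d\theta=\tau^{n-1}d\tau\,dy_2$. The phase
\[
\Phi(x,\theta)=\tau(\varphi_0(x,y_1)+\varphi_0(x,y_2))
\]
is homogeneous in $\theta$. At the central point, the vectors $\p_{y_2}\nabla_x\varphi_0$ span $\xi_2^\perp$, while $(\xi_1+\xi_2)\cdot\xi_2>0$. So $\det\p_x\p_\theta\Phi\ne0$.

After a smooth cutoff in $(\tau,y_2)$, the map $\dot q\mapsto\cF$ is therefore the Fourier transform of a Fourier integral operator $A$ of order $0$ associated with a local canonical graph. By \cite[Sections 25.2--25.3]{HoIV}, $A$ is bounded on Sobolev spaces, and $A^*A$ is a nonnegative pseudodifferential operator of order $0$, elliptic at $(x_0,-\zeta_0)$. This is locally uniform in $y_1$, and uniform in $q_1,q_2$.

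Cover $\overline\Omega\times S^{n-1}$ by finitely many such elliptic regions, and sum over the corresponding pairs of beams. G\aa rding's inequality gives
\[
\|\dot q\|_{L^2}^2\le C\sum\int_{\tau_*}^\infty\tau^{n-1}\|\cF\|^2d\tau+C\|\dot q\|_{H^{-1}}^2,
\]
where we have shrunk the $Y_j$ to the supports of the cutoffs. The part $\tau\le T_1$ of the integral is at most $C_{T_1}\|\dot q\|^2_{H^{-1}}$. The part $\tau\ge T$ is at most $CT^{-2}\|\dot q\|^2_{H^1}$, by the $H^1$ boundedness of $A$ with a slightly larger cutoff. Fixing $M_0$ and $T_1$ large in \eqref{eq:mid}, we get
\[
\|\dot q\|_{L^2}\le C\big(T^{2s-1/2}\eps(T)+T^{-1}\|\dot q\|_{H^1}+\|\dot q\|_{H^{-1}}\big).
\]
Now $T^{-1}\|\dot q\|_{H^1}\le\eta\|\dot q\|_{L^2}+C_\eta T^{-k}$. Interpolation and Lemma \ref{le:low} give $\|\dot q\|_{H^{-1}}\le\eta\|\dot q\|_{L^2}+C_\eta\eps(T)$ for large $T$. This proves the first estimate, and optimizing in $T$ proves the second.
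\end{proof}

\subsection{Simple media with $s<1/2$}

\begin{proof}[Proof of Theorem \ref{th:small}]
Put $d_\infty=\liminf_{\tau\to\infty}d(\tau)$ and $f=\dot q/(2s\rho)$. Let $If(y,v)$ be the geodesic ray transform of $f$ on $(\overline{\Omega'},g)$.

\step{1}{An inequality for approximate solutions} Let $\cQ_j$ denote $\cQ$ for medium $j$. We claim that for small $h$ and $1\le M\le h^{-1/2}$
\begin{equation}\label{eq:quasi}
\Big|\int\sigma\dot q\,u_1u_2\Big|\le Ch\big(Md(\tau)+M^{-1}+\sigma\big)\cQ_1(u_1)\cQ_2(u_2).
\end{equation}
Let $\cQ_j(u_j)=1$, and write $\tilde u_j=u_j^\flat+w_j$ as in the proof of Proposition \ref{pr:cut}. By \eqref{eq:ales}, $\int\sigma\dot q\,\tilde u_1\tilde u_2=O(Mh\,d(\tau))$. Since $\dot q(\chi-1)=0$,
\[
\dot q(u^\flat-u)=[\dot q,E](\chi-1)z+O(h^3)=O(h)\quad\text{in }L^2
\]
for each medium. Thus replacing $u_1u_2$ by $u_1^\flat u_2^\flat$ costs $O(\sigma h)$. The term with $w_1w_2$ is $O(\kappa^2)$.

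It remains to treat the two mixed terms, which are symmetric. As $\sigma\dot q=P_1-P_2$ on $\R^n$,
\[
\int\sigma\dot q\,w_1u_2^\flat=\int(P_1w_1+f_1+f_2)u_2^\flat-\int f_1u_2^\flat-\int f_2\,\beta_0(hD)u_2^\flat-\int w_1P_2u_2^\flat,
\]
where $f_1,f_2$ are the errors in \eqref{eq:f} for $u_1$. The first integrand vanishes in $\Omega$. By \eqref{eq:flat}--\eqref{eq:w}, the four terms are $O(\kappa\ell^{1/2})$, $O(h\kappa)$, $O(\kappa^2)$ and $O(\kappa h^{1/2})$. Each of them is $O(h/M)$, which proves \eqref{eq:quasi}.

\step{2}{The size of a beam} Let $\gamma$ be a unit speed geodesic meeting $\p\Omega$ at the times $0$ and $l\ge0$. Let $\mathfrak s$ be a smooth defining function of $\Omega$, negative inside. The quotient $\mathfrak s(\gamma(t))/(t(t-l))$ is a second divided difference. It is therefore continuous on the compact set of all such $\gamma$ and all times $t$ that $\gamma$ spends in $\overline{\Omega'}$. It is positive by strict convexity and transversality. So $|\sd(\gamma(t))|\ge c|t(t-l)|$, and $\gamma$ spends time at most $Ct'/l$ in $\{|\sd|<t'\}$.

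Suppose now that $\nabla_vIf(y,v_0)\ne0$. The corresponding geodesic then crosses $\Omega$ in a chord of length $l>0$. Take $b$ with $\int b^2dv=1$, supported so close to $v_0$ that $\nabla_vIf\ne0$ and the chords have length at least $l/2$ on its support. Let
\[
u_j=e^{i\varphi_{j,\sigma}/h}A_j
\]
be the beam for $q_j$ from Proposition \ref{pr:beam}, with $J=4$. As $h\to0$, both $A_j$ converge in $C^1$ to $a=a_0|_{\sigma=0}$, and $a^2dx\le Cb^2dt\,dv$. Also $|(hD)^\alpha u_j|\le C|a|+o(1)$ uniformly. Therefore
\begin{equation}\label{eq:Qbeam}
\limsup_{h\to0}\cQ_j(u_j)^2\le C/l,
\end{equation}
with $C$ independent of $y$ and $b$.

\step{3}{Loss of coherence} Put $\Psi=\varphi_{1,\sigma}-\varphi_{2,\sigma}$. The eikonal equations give
\[
\sigma\dot q=|\nabla\varphi_{2,\sigma}|^{2s}-|\nabla\varphi_{1,\sigma}|^{2s}=-Y\cdot\nabla\Psi,
\]
where $Y$ is the average of $\nabla_\xi|\xi|^{2s}$ over the segment joining the two gradients. Note that $Y\to Y_0=2s\rho\,\p_t$ in $C^1$. By the divergence theorem,
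\[
\frac1{ih}\int_\Omega\sigma\dot q\,u_1\overline{u_2}=\int_{\p\Omega}e^{i\Psi/h}A_1\overline{A_2}\,Y\cdot\nu\,dS-\int_\Omega e^{i\Psi/h}\operatorname{div}(A_1\overline{A_2}Y)\,dx.
\]
The last integral tends to zero because $\operatorname{div}(a^2Y_0)=0$.

Where the beam enters $\Omega$ we have $\Psi=0$, since $q_1=q_2$ outside $\Omega$. This part of $\p\Omega$ contributes $-\int b^2dv=-1$ in the limit. Where the beam exits, $\Psi/\sigma\to-If(y,v)$ in $C^2$, and this limit has no critical point. Since $\sigma/h=h^{2s-1}\to\infty$, this part contributes $o(1)$ by nonstationary phase.

Apply \eqref{eq:quasi} to $u_1$ and $\overline{u_2}$ along a sequence with $d(\tau)\to d_\infty$. By \eqref{eq:Qbeam},
\[
1\le Cl^{-1}(Md_\infty+M^{-1})\qquad\text{for all }M\ge1.
\]
Taking $M$ to be a large multiple of $1/l$, we conclude:
\begin{equation}\label{eq:chord}
\text{if $\nabla_vIf\ne0$ at a ray with chord length $l$, then }d_\infty\ge cl^2.
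\end{equation}

\step{4}{Final estimates} The function $f$ is bounded in $C^4$ and vanishes outside $\Omega$. Hence $|\nabla f|\le Cl^3$ on a chord of length $l$, and $|\nabla_vIf|\le Cl^4$ there. With \eqref{eq:chord} this gives $|\nabla_vIf|\le Cd_\infty^2$ everywhere. Since $If=0$ for $v$ nearly tangent to $\p\Omega'$, also $|If|\le Cd_\infty^2$. On a simple manifold $\|f\|_{L^2}\le C\|If\|_{H^1}$ \cite[Chapter 4]{PSU}. Thus
\[
\|\dot q\|_{L^2}\le C\|If\|_{L^2}^{1/2}\|If\|_{H^2}^{1/2}\le Cd_\infty.
\]
If $\dot q\ne0$ is supported in $K$, then $If\not\equiv0$, so $\nabla_vIf\ne0$ at some ray that meets $K$. The chord lengths of such rays are bounded below, and \eqref{eq:chord} gives $d_\infty\ge c_K$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[End of the proof of Theorem \ref{th:large}]
Let $r=1$, $\Omega=B(0,10)$ and $B_j=B(0,j)$. Fix a real nonzero $a\in C_c^\infty(\{1<|x|<2\})$. For a large parameter $\Lambda$ and a small $c>0$ put
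\[
q_1=0,\qquad q_2=\eta\,a(x)^2\cos(\Lambda\log|x|),\qquad\eta=c\Lambda^{-k}.
\]
Then $\|q_2\|_{H^k}\le N$, and $\|q_2\|_{L^2}$ is comparable to $\Lambda^{-k}$. It suffices to prove that
\begin{equation}\label{eq:upper}
d(\tau)\le C\eta\Lambda^{1/2-2s}\qquad\text{for all }\tau\ge1.
\end{equation}

Let $P_0=|hD|^{2s}-1$ and $Q=-h^2\Delta-1$. Then $Q=P_0E$ exactly, where $E=e(hD)$ and
\[
e(\xi)=\frac{|\xi|^2-1}{|\xi|^{2s}-1}.
\]
This is a symbol of order $2-2s\le1$, apart from a singularity of type $|\xi|^{2s}$ at the origin. Hence the kernel of $E$ and its first derivatives $h\p$ are $O(h^{2s}|x|^{-n-2s})$ for $|x|\ge h$.

\step{1}{Interior bound} We show that for $u\in S_j$
\begin{equation}\label{eq:obs}
\|u\|_{L^2(B_3)}\le Ch^{-1/2}\|u\|_\cC.
\end{equation}
Let $g\in L^2(B_3)$ have norm $1$, and let $z$ be the outgoing solution of $Qz=g$. The free resolvent estimate \cite{Ag} gives $\|z\|_{H^2_h(B_{13})}\le Ch^{-1}$. For $4\le|x|\le13$ and $|y|\le3$, the resolvent kernel is $h^{-(n+1)/2}e^{i|x-y|/h}$ times an amplitude with bounded derivatives. By H\"ormander's theorem, $(hD)^\alpha z$ has $L^2$ norm $O(h^{-1})$ on each sphere of radius between $4$ and $13$.

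Put $\chi=\chi_0(\sd/h)$ and $w=E(\chi z)$. Then $\|w\|_{L^2}\le Ch^{-1}$ and $P_0w=g+[Q,\chi]z$. The commutator term is supported outside $\Omega$ and has $L^2$ norm $O(h^{-1/2})$.

Split $\chi z=z'+z''$ with $z''=\chi_0(4+\sd/h)z$. Then $\|z'\|_{H^2_h}\le Ch^{-1/2}$. The part of $z''$ in the shell $2^jh\le-\sd<2^{j+1}h$, $j\ge1$, has $L^2$ norm $O(2^{j/2}h^{-1/2})$. By the kernel bound, it contributes $O(2^{j/2-2sj}h^{-1/2})$ to the $H^1_h$ norm of $w$ in $\{\sd>-h\}$. These contributions are summable, so
\[
\|[w]\|_X+\|w\|_{L^2(\Omega^c)}\le Ch^{-1/2}.
\]
We have $P_0u=\cT u-1_{\Omega^c}u-\sigma q_ju$, and $\|u\|_{L^2(\Omega^c)}\le\|[u]\|_X$. The identity $\langle P_0w,u\rangle=\langle P_0u,w\rangle$ therefore gives
\[
|\langle g,u\rangle|\le Ch^{-1/2}\|u\|_\cC+C\eta h^{2s-1}\|u\|_{L^2(B_3)}.
\]
Since $2s\ge1$ and $\eta$ is small, \eqref{eq:obs} follows.

\step{2}{Reduction to the Helmholtz equation} The distribution $G=\cT u-1_{\Omega^c}u$ is supported in $\Omega^c$, and $\|G\|_{H^{-1}_h}\le2\|u\|_\cC$. From $Qu=EG-\sigma E(q_ju)$ and the kernel bound we get
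\[
\|Qu\|_{L^2(B_3)}\le C\sigma\|u\|_\cC+C\sigma\eta\Lambda\|u\|_{H^1_h(B_2)}.
\]
Interior regularity gives $\|u\|_{H^1_h(B_2)}\le C(\|Qu\|_{L^2(B_3)}+\|u\|_{L^2(B_3)})$, and the left side is finite because $u\in H^{2s}_{loc}(\Omega)$. As $\eta\Lambda$ is small and $\sigma\le h$, these bounds and \eqref{eq:obs} yield
\[
\|au\|_{L^2}+h^{-1}\|Q(au)\|_{L^2}\le Ch^{-1/2}\|u\|_\cC.
\]

\step{3}{Conclusion} Apply Lemma \ref{le:bil} below to $au_1$ and $a\overline{u_2}$, and to their conjugates. By Lemma \ref{le:gap},
\[
d(\tau)\le C\eta\,\tau^{1-2s}\Lambda^{-1/2}\min(1,\tau/\Lambda).
\]
Since $1/2\le s<1$, the right side is largest at $\tau=\Lambda$. This proves \eqref{eq:upper}.
\end{proof}

\section{Appendix}

It remains to prove the bilinear estimate used above.

\begin{Lem}\label{le:bil}
Let $\tau,\Lambda\ge1$. Let $v_1,v_2\in H^2(\R^n)$ be supported in $1\le|x|\le2$, with $\|v_j\|_{L^2}+\tau^{-1}\|(\Delta+\tau^2)v_j\|_{L^2}\le1$. Then
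\[
\Big|\int|x|^{i\Lambda}v_1\overline{v_2}\,dx\Big|\le C\Lambda^{-1/2}\min(1,\tau/\Lambda).
\]
\end{Lem}

\begin{proof}
Write $x=e^t\omega$ and $f_j=e^{nt/2}v_j$. The integral becomes $(e^{i\Lambda t}f_1,f_2)$ in $L^2(\R\times S^{n-1})$. Choose a real $W\in C_c^\infty(\R)$ equal to $e^{2t}$ on $[0,\log2]$, and put
\[
A=D^2-\Delta_{S^{n-1}}-\tau^2W,\qquad D=-i\p_t.
\]
Since $\|\nabla v_j\|\le C\tau$, both $Af_j$ and $A(e^{-t}f_j)$ have norm $O(\tau)$. Below, hats denote the Fourier transform in $t$.

\step{1}{A pointwise bound} Fix $\xi\in\R$, and let $\Theta$ be convolution with $\mathrm{p.v.}\,e^{i\xi t}/\sinh t$. Its multiplier is $-i\pi\tanh(\pi(\cdot-\xi)/2)$, which is bounded. On $[0,\log2]^2$ the commutator $[W,\Theta]$ has kernel $2e^{t+t'}e^{i\xi(t-t')}$. With $f=e^{-t}f_j$ we therefore get
\[
2\tau^2\|\hat f_j(\xi)\|^2_{L^2(S^{n-1})}=\tau^2([W,\Theta]f,f)=(\Theta Af,f)-(\Theta f,Af)=O(\tau).
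\]
Thus $\sup_\xi\|\hat f_j(\xi)\|\le C\tau^{-1/2}$.

\step{2}{The bound $\Lambda^{-1/2}$} Put $f_+=e^{i\Lambda t/2}f_1$ and $f_-=e^{-i\Lambda t/2}f_2$. Let $A_\pm$ be $A$ with $D$ replaced by $D\mp\Lambda/2$, so that $A_\pm f_\pm=O(\tau)$. For $R>0$ let $\mu(\xi)=\xi/(\xi^2+R^2)$. Then
\[
\|\mu\|_{L^\infty}+\|\mu'\|_{L^1}\le C/R,\qquad\|1-\xi\mu\|_{L^1}=\pi R,
\]
and
\[
\mu(D)A_+-A_-\mu(D)=-2\Lambda D\mu(D)-\tau^2[\mu(D),W].
\]
We apply this identity to $f_+$ and pair with $f_-$. The left side gives $O(\tau/R)$. By Step 1, the commutator term is at most
\[
C\tau\iint|\mu(\xi)-\mu(\xi')||\hat W(\xi-\xi')|\,d\xi\,d\xi'\le C\tau/R.
\]
Step 1 also gives $((1-D\mu(D))f_+,f_-)=O(R/\tau)$. Hence
\[
|(f_+,f_-)|\le C\Big(\frac\tau{\Lambda R}+\frac R\tau\Big),
\]
and we take $R=\tau\Lambda^{-1/2}$. This proves the lemma when $\Lambda\le C_0\tau$, for any fixed $C_0$.

\step{3}{The case $\Lambda\ge C_0\tau$} Let $Z=\zeta(D/\Lambda)$, where $\zeta$ is smooth, $\zeta=0$ on $[-\frac14,\frac14]$ and $\zeta=1$ outside $(-\frac12,\frac12)$. Since $[Z,W]=O(\Lambda^{-1})$,
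\[
\tfrac1{16}\Lambda^2\|Zf_j\|\le\|(D^2-\Delta_{S^{n-1}})Zf_j\|\le C\big(\tau+\tau^2\|Zf_j\|+\tau^2\Lambda^{-1}\big).
\]
For $C_0$ large this gives $\|Zf_j\|\le C\tau\Lambda^{-2}$. The functions $e^{i\Lambda t}(1-Z)f_1$ and $(1-Z)f_2$ are orthogonal, so the integral is $O(\tau\Lambda^{-2})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon. Spectral properties of Schr\"odinger operators and scattering theory. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{BZ} G.~Bao and H.~Zhang. Sensitivity analysis of an inverse problem for the wave equation with caustics. \emph{J. Amer. Math. Soc.}, 27:953--981, 2014.

\bibitem{Be} G.~Beylkin. Imaging of discontinuities in the inverse scattering problem by inversion of a causal generalized Radon transform. \emph{J. Math. Phys.}, 26:99--108, 1985.

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov. Global uniqueness of a class of multidimensional inverse problems. \emph{Soviet Math. Dokl.}, 24:244--247, 1981.

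\bibitem{Bu} N.~Burq. Semi-classical estimates for the resolvent in nontrapping geometries. \emph{Int. Math. Res. Not.}, 2002(5):221--241, 2002.

\bibitem{CdHS} G.~Covi, M.~de Hoop, and M.~Salo. Geometrical optics for the fractional Helmholtz equation and applications to inverse problems. Preprint arXiv:2412.14698, 2024.

\bibitem{DGM} S.~Das, T.~Ghosh, and S.~Ma. Inverse scattering for the fractional Schr\"odinger equation. Preprint arXiv:2509.12685, 2025.

\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE}, 13:455--475, 2020.

\bibitem{Ho73} L.~H\"ormander. Oscillatory integrals and multipliers on $FL^p$. \emph{Ark. Mat.}, 11:1--11, 1973.

\bibitem{HoIV} L.~H\"ormander. \emph{The analysis of linear partial differential operators IV}. Springer, 1985.

\bibitem{Is} M.~Isaev. Instability in the Gel'fand inverse problem at high energies. Preprint arXiv:1206.2328, 2012.

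\bibitem{Ka} T.~Kato. Positive commutators $i[f(P),g(Q)]$. \emph{J. Funct. Anal.}, 96:117--129, 1991.

\bibitem{KUW} P.-Z. Kow, G.~Uhlmann, and J.-N. Wang. Optimality of increasing stability for an inverse boundary value problem. Preprint arXiv:2102.11532, 2021.

\bibitem{PSU} G.~Paternain, M.~Salo, and G.~Uhlmann. \emph{Geometric inverse problems, with emphasis on two dimensions}. Cambridge University Press, 2023.

\bibitem{QXZ} D.~Qiu, X.~Xu, and Y.~Zhao. Increasing stability for the inverse potential problem of the fractional Helmholtz equation. Preprint arXiv:2611.04749, 2026.

\bibitem{RS18} A.~R\"uland and M.~Salo. Exponential instability in the fractional Calder\'on problem. \emph{Inverse Problems}, 34:045003, 2018.

\bibitem{RS20} A.~R\"uland and M.~Salo. The fractional Calder\'on problem: low regularity and stability. \emph{Nonlinear Anal.}, 193:111529, 2020.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Recovery of a source term or a speed with one measurement and applications. \emph{Trans. Amer. Math. Soc.}, 365:5737--5758, 2013.

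\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
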